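\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cM{\mathcal{M}}
\def\rd{\mathrm{d}}

\title{On the cohomology ring of symplectic fillings via the cap product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zhou's theorem on cup products in Liouville fillings of $k$-asymptotically dynamically convex manifolds with vanishing symplectic cohomology. Floer's cap product replaces the sphere bundles and Gysin sequences of the original proof, and the neck is stretched only once, for one Hamiltonian of finite slope. The argument also covers classes of odd degree and integer coefficients. In particular, all topologically simple fillings of a flexibly fillable contact manifold of dimension at least $5$ have the same integral cohomology ring.
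\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A basic problem in contact topology is to decide when a contact manifold determines its Liouville fillings. Gromov \cite{Gromov} showed that the standard $3$-sphere does. In higher dimensions the known answers concern the topology of the filling. The Eliashberg--Floer--McDuff theorem \cite{McDuff} gives its diffeomorphism type for the standard spheres. Oancea--Viterbo \cite{OV} and Barth--Geiges--Zehmisch \cite{BGZ} extended the method to subcritically fillable manifolds.

Floer theory reaches the larger class of asymptotically dynamically convex (ADC) manifolds of Lazarev \cite{Lazarev}. A Liouville filling $W$ of $Y$ is \emph{topologically simple} if $c_1(W)=0$ and $\pi_1(Y)\to\pi_1(W)$ is injective. Zhou \cite{ZhouADC} proved that if one such filling of an ADC manifold has vanishing symplectic cohomology, then all of them have the same cohomology groups. In \cite{ZhouRing} he used a finer index condition to recover part of the cup product. The purpose of this paper is to give a simpler proof of the latter result. Contact manifolds and fillings are connected, symplectic cohomology is generated by contractible orbits, and coefficients are in $\Z$ or in a field.

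\begin{theorem}\label{thm:main}
Let $Y$ be a $k$-ADC contact manifold, $k\ge0$ (Definition \ref{def:ADC}). Let $W_1,W_2$ be topologically simple Liouville fillings of $Y$ with $SH^*(W_1)=0$. Then there is a degree-preserving linear isomorphism $\phi:H^*(W_1)\to H^*(W_2)$ such that
$$\phi(\theta\cup\beta)=\phi(\theta)\cup\phi(\beta)$$
for all $\beta\in H^*(W_1)$ and all $\theta\in H^d(W_1)$ with $d\le k+1$.
\end{theorem}

For real coefficients and even $d$ this is \cite[Theorem 1.1]{ZhouRing}. Allowing odd $d$ gives the following extension of \cite[Corollary 1.2]{ZhouRing}, which treats real cohomology and simply connected $Y$ of dimension $1$ modulo $4$.

\begin{corollary}\label{cor:ring}
Let $Y$ be a flexibly fillable contact manifold of dimension at least $5$ with $c_1(Y)=0$. Then the ring $H^*(W;\Z)$ is the same for all topologically simple Liouville fillings $W$ of $Y$.
\end{corollary}

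The proof in \cite{ZhouRing} writes a multiple of $\theta$ as the Euler class of a sphere bundle, and constructs a Gysin sequence for symplectic cohomology twisted by that bundle. This uses Morse--Bott flow categories. It also uses smooth structures with corners on compactified moduli spaces of all dimensions, which are derived from an assumed polyfold description. The two fillings are then compared by an inductive neck-stretching along infinitely many hypersurfaces.

Our proof makes two changes. First, $\theta$ already acts on positive symplectic cohomology by the cap product, which is a count of isolated Floer cylinders meeting a cycle dual to $\theta$. When these cylinders stay in a collar of $Y$, the action depends only on $\theta|_Y$. Second, the unit of $SH^*(W_1)$ dies at a finite slope $a$, and $H^{*+1}(W_j)$ turns out to be the image of the continuation map from slope $a$ to slope $2a$ on positive symplectic cohomology. So one contact form and one Hamiltonian suffice, and no direct limits have to be compared. We use only standard Hamiltonian Floer theory and SFT compactness. No result of \cite{ZhouADC,ZhouRing} enters the proof of Theorem \ref{thm:main}.

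\begin{remark}
The ingredients have the following origins. Confining Floer cylinders by neck-stretching and an index count appears in \cite[\S 9.5]{CO} and \cite{Lazarev}. Its use for cylinders of index up to $k+1$ is Zhou's idea \cite{ZhouRing}, and Proposition \ref{prop:neck} is a one-step version of his argument. Detecting the vanishing of symplectic cohomology by restriction to $Y$ is also due to Zhou \cite[Corollary B]{ZhouADC}. We carry this out with a shallow version of the V-shaped Hamiltonians of \cite{CFO}. The cap product goes back to Floer \cite{Floer}. For the uniform vanishing \eqref{S3} below see Ginzburg--Shon \cite{GS}, and for a degree count like that of Proposition \ref{prop:res} see Kwon--Oba \cite{KO}.
\end{remark}

\begin{remark}
Later work on products in fillings includes Zhou's uniqueness theorem for the intersection form in the flexibly fillable case \cite{ZhouInt}. That paper also reports an approach of Eliashberg, Ganatra and Lazarev for general ADC manifolds, based on a secondary coproduct. Rabinowitz Floer homology is applied to fillings of other contact manifolds in \cite{ZhouRFH}. None of these constructions is needed here.
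\end{remark}

\subsection*{Organization of the paper}
In \S\ref{s2} we choose the contact form and the slope. In \S\ref{s3} we recall the cap product and show that in low degrees it does not depend on the filling. Theorem \ref{thm:main} and Corollary \ref{cor:ring} are proved in \S\ref{s4}.

\section{Asymptotically dynamically convex manifolds}\label{s2}
Let $(Y^{2n-1},\xi)$ be a closed contact manifold with $c_1(\xi)=0$. A non-degenerate contractible Reeb orbit $\gamma$ has \emph{degree} $\deg\gamma:=\mu_{CZ}(\gamma)+n-3$. Contact forms for $\xi$ are ordered pointwise.

\begin{definition}[{\cite{ZhouRing}; for $k=0$, \cite{Lazarev}}]\label{def:ADC}
$(Y,\xi)$ is \emph{$k$-ADC} if there are contact forms $\alpha_1\ge\alpha_2\ge\cdots$ and numbers $D_1<D_2<\cdots$ tending to infinity with the following property: every contractible Reeb orbit of $\alpha_i$ of period less than $D_i$ is non-degenerate and has degree greater than $k$.
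\end{definition}

The completion $(\widehat W,\lambda)$ of a Liouville filling $W$ contains the symplectization of $(Y,\xi)$. A contact form $\alpha$ identifies the symplectization with $\widehat Y:=Y\times(0,\infty)_r$, where $\lambda=r\alpha$. We extend $r$ by zero to $\widehat W$. If $b>0$ is not a period of $\alpha$, let $SH^*_b(W,\alpha)$ be the Floer cohomology of a Hamiltonian equal to $br$ plus a constant for large $r$. There is a canonical map $c_b:H^*(W)\to SH^*_b(W,\alpha)$, and we put $e_b:=c_b(1)$. We need three standard facts \cite{Viterbo,Ritter,CO}.
\begin{enumerate}[(S1)]
\renewcommand{\theenumi}{S\arabic{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\item\label{S1} $SH^*(W)=\varinjlim_b SH^*_b(W,\alpha)$, and the continuation maps preserve the classes $e_b$.
\item\label{S2} If $\alpha'<\alpha$ and $b$ is a period of neither form, then the Viterbo transfer map $SH^*_b(W,\alpha)\to SH^*_b(W,\alpha')$ sends $e_b$ to $e_b$.
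\item\label{S3} If $2b$ is not a period either, then $c_b$ and the continuation map $SH^*_b(W,\alpha)\to SH^*_{2b}(W,\alpha)$ are both given by the pair-of-pants product with $e_b$. In particular, both vanish if $e_b=0$.
\end{enumerate}

\begin{proposition}\label{prop:form}
Let $Y$ be $k$-ADC and let $W_1$ be a Liouville filling with $SH^*(W_1)=0$. Then there are a non-degenerate contact form $\alpha$ and a number $a>0$, with $a$ and $2a$ not periods of $\alpha$, such that
\begin{enumerate}
\item every contractible Reeb orbit of $\alpha$ of period less than $4a$ has degree at least $k+1$;
\item $e_a=0$ in $SH^*_a(W_1,\alpha)$.
\end{enumerate}
\end{proposition}
\begin{proof}
By \eqref{S1} there is $a_0>0$ such that $e_b=0$ in $SH^*_b(W_1,2\alpha_1)$ for every non-period $b\ge a_0$. Choose $i$ with $D_i>5a_0$, and let $\alpha<2\alpha_1$ be a $C^\infty$-small non-degenerate perturbation of $\alpha_i$. The contractible orbits of $\alpha$ of period at most $5a_0$ are small perturbations of non-degenerate orbits of $\alpha_i$ of period less than $D_i$, so they have degree at least $k+1$. The periods of a contact form have measure zero. Hence we can choose $a\in(a_0,\frac54a_0)$ such that neither $a$ nor $2a$ is a period of $\alpha$ or of $2\alpha_1$. Then (1) holds, and (2) follows from \eqref{S2}.
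\end{proof}

From now on $Y,W_1,W_2$ are as in Theorem \ref{thm:main}. We fix $\alpha$ and $a$ as above and drop $\alpha$ from the notation. For $j=1,2$ we replace $W_j$ by the diffeomorphic domain $\{r\le1\}\subset\widehat W_j$.

\section{Symplectic cohomology and the cap product}\label{s3}
\subsection{Floer cochain complexes}
Our conventions are $\rd\lambda(\cdot,X_H)=\rd H$, $|x|:=n-\mu_{CZ}(x)$ and
$$\cA(x):=-\int x^*\lambda+\int H(t,x(t))\,\rd t.$$
Almost complex structures are compatible with $\rd\lambda$, may depend on $t\in S^1$, and are cylindrical for large $r$, so that the maximum principle holds. Here \emph{cylindrical} means independent of $t$, invariant under the Liouville flow, preserving $\xi$, and sending $r\partial_r$ to the Reeb field. Let $\cM(x,y)$ be the space of maps $u:\R\times S^1\to\widehat W_j$ with
\begin{equation}\label{eqn:floer}
\partial_su+J(\partial_tu-X_H)=0,\qquad \lim_{s\to\infty}u=x,\qquad\lim_{s\to-\infty}u=y.
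\end{equation}
It has virtual dimension $|y|-|x|$, and the differential of $x$ counts the isolated points of $\cM(x,y)/\R$. The action of the loop $u(s,\cdot)$ is non-increasing in $s$, and $u$ has energy $E(u)=\cA(y)-\cA(x)$.

Choose a smooth function $h(r)$ as follows.
\begin{itemize}
\item $h=0$ for $r\le\frac12$.
\item On $(\frac12,1]$, $h$ is negative and $C^2$-small. Its only critical point there is a non-degenerate minimum at $r=\frac34$.
\item For $r\ge1$ we have $h''>0$ until $h'$ reaches $2a$, which happens shortly after $r=1$. From then on $h'=2a$.
\end{itemize}
Perturb $h(r)$ near $r=\frac34$ by a small Morse function on $Y$, and near each circle of non-constant orbits by the usual small time-dependent function \cite{BOMB}. This gives a Hamiltonian $H$ on $\widehat Y$, which extends by zero to both $\widehat W_1$ and $\widehat W_2$. For suitable constants $0<\epsilon<\sigma<a$, the set $W_j\cap\{H\le-\epsilon\}$ is a collar of $Y$, and the contractible $1$-periodic orbits of $H$ are the following.
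\begin{enumerate}[(i)]
\item The points of $\{r\le\frac12\}$. They have action $0$.
\item Finitely many non-degenerate constant orbits at $r=\frac34$, with action in $(-\sigma,-\epsilon)$.
\item Two non-degenerate orbits for each contractible Reeb orbit $\gamma$ of period $T<2a$, of degrees $n-\mu_{CZ}(\gamma)$ and $n-\mu_{CZ}(\gamma)-1$. Their action is close to $-T$. It lies in $(-2a,-\sigma)$, and it exceeds $-a$ exactly when $T<a$.
\end{enumerate}
We call the orbits of types (ii) and (iii) \emph{generators}. As $W_j$ is topologically simple, a loop in $\widehat Y$ that is contractible in $\widehat W_j$ bounds a disc in $\widehat Y$, and this disc computes its index. So the generators and their degrees do not depend on $j$.

Let $HF^*_I(W_j)$ be the Floer cohomology, in the action window $I$, of a small non-degenerate perturbation of $H$. It is independent of the perturbation and of $J$ when the endpoints of $I$ are not actions of orbits. The constant orbits give the Morse theory of $H|_{W_j}$ \cite{SZ}. Thus, for $b\in\{a,2a\}$,
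\begin{align*}
HF^*_{(-b,\infty)}(W_j)&=SH^*_b(W_j), & HF^*_{(-\sigma,\infty)}(W_j)&=H^*(W_j),\\
HF^*_{(-b,-\sigma)}(W_j)&=:SH^*_{+,b}(W_j), & HF^*_{(-\sigma,-\epsilon)}(W_j)&\cong H^*(Y).
\end{align*}
Enlarging $b$ from $a$ to $2a$ induces the continuation map, and the quotient map between the two groups on the right is the restriction to $Y$. The action filtration gives the exact sequence
\begin{equation}\label{eqn:les}
\cdots\to H^*(W_j)\xrightarrow{c_b}SH^*_b(W_j)\to SH^*_{+,b}(W_j)\xrightarrow{\delta_{j,b}}H^{*+1}(W_j)\to\cdots,
\end{equation}
which is natural in $b$. We write $\delta_j:=\delta_{j,a}$.

\subsection{The cap product}
We recall the construction from \cite{Floer,PSS,Schwarz}. Take a generic metric on $\widehat W_j$ and a generic exhausting Morse function $f$ with finitely many critical points. Its Morse cochain complex $CM^*(f)$ computes $H^*(W_j)$. For a critical point $p$ of index $d$, the stable manifold $W^s(p)$ of $-\nabla f$ has codimension $d$. Set
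\begin{equation}\label{eqn:cap}
p\cap x:=\sum_{|y|=|x|+d}\#\{u\in\cM(x,y)\mid u(0,0)\in W^s(p)\}\cdot y.
\end{equation}
This is a cochain map which does not decrease the action. It induces an action of $H^*(W_j)$ on each $HF^*_I(W_j)$, independent of the choices and compatible with the exact sequences of action windows. On $HF^*_{(-\sigma,\infty)}(W_j)=H^*(W_j)$ it is the cup product. Hence
\begin{equation}\label{eqn:module}
\delta_j(\theta\cap x)=(-1)^d\,\theta\cup\delta_jx\qquad\text{for }\theta\in H^d(W_j),\ x\in SH^*_{+,a}(W_j).
\end{equation}

In windows below $-\epsilon$ we may compute with $H$ itself, using any $J$ for which the cylinders between generators are regular. Indeed, by action such cylinders can break only at generators, which are non-degenerate. So the transverse counts defining the differential and \eqref{eqn:cap} are finite, and they are unchanged by a small perturbation of $J$, and of $H$ near $\{r\le\frac12\}$. We write $C_j$ for the resulting filtered complex spanned by the generators.

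\subsection{Neck-stretching and independence of the cap product}
Fix a cylindrical almost complex structure $J_0$ on $\widehat Y$, and fix $R$ so large that $H$ is linear in $r$ for $r\ge R$. Let $J$ be an $S^1$-dependent almost complex structure on $\widehat Y$ that equals $J_0$ outside $\{\frac12<r<R\}$. On $\{r\le\frac12\}\subset W_j$ fix an $S^1$-independent structure $J_j$ that equals $J_0$ near the boundary. For an integer $\nu\ge2$, define $J^\nu_j$ on $\widehat W_j$ as follows. On
$$M_\nu:=\{r\ge1/\nu\}\subset\widehat Y$$
it is $J$, and on $\{r\le1/\nu\}$ it is the push-forward of $J_j$ by the Liouville flow. Letting $\nu\to\infty$ stretches the neck along $r=\frac12$.

A \emph{punctured cylinder} from a generator $x$ to a generator $y$ is a solution $v:(\R\times S^1)\setminus\Gamma\to\widehat Y$ of \eqref{eqn:floer} for $(H,J)$. Here $\Gamma$ is a finite, possibly empty, set, and each $z\in\Gamma$ is a negative puncture asymptotic to a contractible Reeb orbit $\gamma_z$. With the punctures free to move, these solutions form a space of virtual dimension $|y|-|x|-\sum_z\deg\gamma_z$; see \cite{BO} and \cite[\S 9.5]{CO}.

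All cylinders between generators, punctured or not, have their ends in the region $\{\frac12<r<R\}$, where $J$ is unconstrained. Therefore the transversality argument of \cite{FHS} applies to them, as in \cite{BO}. There are countably many moduli spaces, so we can fix one $J$ for which all punctured cylinders are regular, and so are all cylinders between generators for every $(H,J^\nu_j)$. Because of the translation action, a punctured cylinder that is not constant in $s$ then satisfies
\begin{equation}\label{eqn:index}
|y|-|x|\ge1+\sum_{z\in\Gamma}\deg\gamma_z.
\end{equation}

\begin{proposition}\label{prop:neck}
For $\nu$ large and $j=1,2$, every Floer cylinder of $(H,J^\nu_j)$ between generators $x,y$ with $|y|-|x|\le k+1$ is contained in $M_\nu$.
\end{proposition}
\begin{proof}
Suppose not. There are finitely many generators, so we find fixed $j,x,y$ and cylinders $u_\nu\in\cM(x,y)$ that leave $M_\nu$, for a sequence $\nu\to\infty$. They have energy $\cA(y)-\cA(x)<2a$ and are holomorphic in $\{r\le\frac12\}$. We apply SFT compactness \cite{BEHWZ}, in the form for Floer cylinders used in \cite{BO} and \cite[\S 2.3, \S 9.5]{CO}. A subsequence converges to a connected building, whose top level lies in $\widehat Y$ with the data $(H,J)$ and whose lower levels are holomorphic. Its domain is a chain of cylinders running from $x$ to $y$, with trees of spheres attached.

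Every loop $u_\nu(s,\cdot)$ has action at most $\cA(y)<-\epsilon$. On the other hand, suppose that a sequence of such loops converges to a point of $\{r\le\frac12\}$, to a Reeb orbit between two levels, or to a loop in a lower level. Then its action tends to $0$, because $H$ vanishes there and, in the last two cases, $\lambda$ is scaled by a factor tending to $0$. Hence the whole chain lies in the top level and breaks only at generators. Moreover, the top level contains no non-constant sphere, since a holomorphic curve in $\widehat Y$ without positive punctures has zero area. So the top level is a chain $v_1,\dots,v_m$, $m\ge1$, of non-trivial Floer cylinders with negative punctures, leading from $x$ to $y$. There is at least one puncture. Otherwise there would be no lower level, and the $u_\nu$ would stay in a fixed compact subset of $\widehat Y$.

Let $\gamma$ be the Reeb orbit at a puncture of some $v=v_l$. It is homotopic to the image under $u_\nu$ of a small circle around the puncture. So it is contractible in $W_j$, and therefore in $Y$. To bound its period $T$, let $\rho<\frac12$ be a regular value of $r\circ v$ and put $\Sigma:=\{r\circ v\le\rho\}$. On $\Sigma$ the map $v$ is $J_0$-holomorphic, so $v^*\rd\alpha\ge0$ there. Stokes' theorem, applied twice, gives
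$$E(v)\ge\int_\Sigma v^*\rd(r\alpha)=\rho\int_{\partial\Sigma}v^*\alpha\ge\rho T.$$
Letting $\rho\to\frac12$ we get $T\le2E(v)<4a$. By Proposition \ref{prop:form}, $\deg\gamma\ge k+1$ at every puncture. Adding \eqref{eqn:index} over $v_1,\dots,v_m$ yields $|y|-|x|\ge m+k+1>k+1$, a contradiction.
\end{proof}

Fix such a $\nu$, use $J^\nu_j$ on $\widehat W_j$, and write $M:=M_\nu$.

\begin{proposition}\label{prop:ind}
The filtered complexes $C_1$ and $C_2$ are equal. In particular, $SH^*_{+,b}:=SH^*_{+,b}(W_j)$ and the map $\iota:SH^*_{+,a}\to SH^*_{+,2a}$ do not depend on $j$. If $d\le k+1$ and the classes $\theta_j\in H^d(W_j)$ satisfy $\theta_1|_Y=\theta_2|_Y$, then $\theta_1\cap x=\theta_2\cap x$ for all $x\in SH^*_{+,a}$.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:neck}, the spaces $\cM(x,y)$ with $|y|-|x|\le k+1$ consist of cylinders in $M$, where the data of the two fillings agree. So they are the same for $j=1,2$. Their orientations also agree, as these are determined by the linearized operators and by capping discs, which we take in $M$. Since $k\ge0$, it follows that $C_1=C_2$.

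Choose the Morse functions $f_j$ and the metrics so that they agree on $M$ and $-\nabla f_j$ points into $M$ along $\partial M$. We make a generic choice on $M$ first, and then extend it generically to each $\widehat W_j$. A negative gradient line never leaves $M$. Therefore $W^s(p)\cap M$ is empty if $p\notin M$, and does not depend on $j$ if $p\in M$. For the same reason, discarding the critical points outside $M$ is a surjective cochain map
$$\pi_j:CM^*(f_j)\to CM^*(f_1|_M)=CM^*(f_2|_M).$$
It induces the restriction $H^*(W_j)\to H^*(M)=H^*(Y)$. The cylinders counted in \eqref{eqn:cap} for $d\le k+1$ lie in $M$. So the operator on $C_1=C_2$ defined by a cochain $q\in CM^d(f_j)$ depends only on $\pi_jq$, and not on $j$.

Represent $\theta_j$ by a cocycle $q_j$. Then $\pi_1q_1-\pi_2q_2$ is a coboundary. As $\pi_2$ is surjective, we can change $q_2$ by a coboundary to achieve $\pi_1q_1=\pi_2q_2$. The two operators are then equal.
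\end{proof}

\section{Proof of the main theorem and applications}\label{s4}
We first recover the cohomology of either filling from the complex $C_1=C_2$.

\begin{proposition}\label{prop:delta}
For $j=1,2$, the map $\delta_j:SH^*_{+,a}\to H^{*+1}(W_j)$ is surjective, and $\ker\delta_j=\ker\iota$.
\end{proposition}
\begin{proof}
By \eqref{eqn:les}, $e_a$ vanishes for $W_j$ if and only if $\delta_j$ maps onto $H^0(W_j)$. Consider the composition
$$SH^{-1}_{+,a}\xrightarrow{\delta_j}H^0(W_j)\to HF^0_{(-\sigma,-\epsilon)}(W_j).$$
It is the connecting map obtained by splitting the window $(-a,-\epsilon)$ of $C_j$ at $-\sigma$, so it does not depend on $j$. Its second arrow is the restriction $H^0(W_j)\to H^0(Y)$, which is an isomorphism. Since $e_a=0$ for $W_1$, we conclude that $e_a=0$ for $W_2$ as well.

By \eqref{S3}, $c_a=0$ for both fillings, so $\delta_j$ is surjective. The identity $\delta_j=\delta_{j,2a}\circ\iota$ gives $\ker\iota\subset\ker\delta_j$. Conversely, an element of $\ker\delta_j$ lifts to $SH^*_a(W_j)$. The lift dies in $SH^*_{2a}(W_j)$ by \eqref{S3}, so the element lies in $\ker\iota$.
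\end{proof}

\begin{proposition}\label{prop:res}
For $j=1,2$ and $d\le k+1$, the restriction $H^d(W_j)\to H^d(Y)$ is an isomorphism.
\end{proposition}
\begin{proof}
A contractible Reeb orbit of period less than $a$ has $\mu_{CZ}\ge k+4-n$. So $SH^*_{+,a}$ is supported in degrees at most $2n-k-4$. Since $\delta_j$ is surjective, the cohomology of $W_j$ vanishes above degree $2n-k-3$, and by the universal coefficient theorem so does its homology. Lefschetz duality gives $H^i(W_j,Y)\cong H_{2n-i}(W_j)=0$ for $i\le k+2$. Now use the exact sequence of the pair.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:delta}, the formula $\psi(\delta_1x):=\delta_2x$ defines a degree-preserving isomorphism $\psi:H^*(W_1)\to H^*(W_2)$. Let $\theta\in H^d(W_1)$ with $d\le k+1$. By Proposition \ref{prop:res} there is $\theta'\in H^d(W_2)$ with $\theta'|_Y=\theta|_Y$. For $\beta=\delta_1x$, equation \eqref{eqn:module} and Proposition \ref{prop:ind} give
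$$\psi(\theta\cup\beta)=(-1)^d\,\psi\delta_1(\theta\cap x)=(-1)^d\,\delta_2(\theta'\cap x)=\theta'\cup\psi(\beta).$$
Both fillings are connected, so $\psi(1)=c\cdot1$ for an invertible scalar $c$. Put $\phi:=c^{-1}\psi$. Then $\phi(1)=1$ and $\phi(\theta\cup\beta)=\theta'\cup\phi(\beta)$ for all $\beta$. Taking $\beta=1$ shows that $\theta'=\phi(\theta)$, which proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ring}]
Let $W_1$ be a flexible filling, of dimension $2n\ge6$. Its handles have index at most $n$. So it is topologically simple and has no cohomology above degree $n$. Moreover $SH^*(W_1;\Z)=0$ by \cite{BEE,MS}, and $Y$ is $(n-3)$-ADC by \cite{Lazarev}; see \cite[\S 2]{ZhouRing}. For a topologically simple filling $W_2$, let $\phi$ be given by Theorem \ref{thm:main}. By graded commutativity, $\phi$ respects every product in which one factor has degree at most $n-2$. A product of two classes of degree at least $n-1$ has degree at least $2n-2>n$, and so vanishes in both fillings. Hence $\phi$ is a ring isomorphism.
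\end{proof}

\begin{thebibliography}{99}
\bibitem{BGZ} K.~Barth, H.~Geiges and K.~Zehmisch, \emph{The diffeomorphism type of symplectic fillings}, J. Symplectic Geom. 17 (2019).
\bibitem{BEE} F.~Bourgeois, T.~Ekholm and Y.~Eliashberg, \emph{Effect of Legendrian surgery}, Geom. Topol. 16 (2012).
\bibitem{BEHWZ} F.~Bourgeois, Y.~Eliashberg, H.~Hofer, K.~Wysocki and E.~Zehnder, \emph{Compactness results in symplectic field theory}, Geom. Topol. 7 (2003).
\bibitem{BO} F.~Bourgeois and A.~Oancea, \emph{An exact sequence for contact- and symplectic homology}, Invent. Math. 175 (2009).
\bibitem{BOMB} F.~Bourgeois and A.~Oancea, \emph{Symplectic homology, autonomous Hamiltonians, and Morse--Bott moduli spaces}, Duke Math. J. 146 (2009).
\bibitem{CFO} K.~Cieliebak, U.~Frauenfelder and A.~Oancea, \emph{Rabinowitz Floer homology and symplectic homology}, Ann. Sci. \'Ec. Norm. Sup\'er. 43 (2010).
\bibitem{CO} K.~Cieliebak and A.~Oancea, \emph{Symplectic homology and the Eilenberg--Steenrod axioms}, Algebr. Geom. Topol. 18 (2018).
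\bibitem{Floer} A.~Floer, \emph{Symplectic fixed points and holomorphic spheres}, Comm. Math. Phys. 120 (1989).
\bibitem{FHS} A.~Floer, H.~Hofer and D.~Salamon, \emph{Transversality in elliptic Morse theory for the symplectic action}, Duke Math. J. 80 (1995).
\bibitem{GS} V.~L.~Ginzburg and J.~Shon, \emph{On the filtered symplectic homology of prequantization bundles}, Internat. J. Math. 29 (2018); arXiv:1806.05705.
\bibitem{Gromov} M.~Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. 82 (1985).
\bibitem{KO} M.~Kwon and T.~Oba, \emph{On dynamically convex contact manifolds and filtered symplectic homology}, arXiv:2303.17405.
\bibitem{Lazarev} O.~Lazarev, \emph{Contact manifolds with flexible fillings}, Geom. Funct. Anal. 30 (2020).
\bibitem{McDuff} D.~McDuff, \emph{Symplectic manifolds with contact type boundaries}, Invent. Math. 103 (1991).
\bibitem{MS} E.~Murphy and K.~Siegel, \emph{Subflexible symplectic manifolds}, Geom. Topol. 22 (2018).
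\bibitem{OV} A.~Oancea and C.~Viterbo, \emph{On the topology of fillings of contact manifolds and applications}, Comment. Math. Helv. 87 (2012).
\bibitem{PSS} S.~Piunikhin, D.~Salamon and M.~Schwarz, \emph{Symplectic Floer--Donaldson theory and quantum cohomology}, in Contact and Symplectic Geometry, Cambridge Univ. Press, 1996.
\bibitem{Ritter} A.~F.~Ritter, \emph{Topological quantum field theory structure on symplectic cohomology}, J. Topol. 6 (2013).
\bibitem{SZ} D.~Salamon and E.~Zehnder, \emph{Morse theory for periodic solutions of Hamiltonian systems and the Maslov index}, Comm. Pure Appl. Math. 45 (1992).
\bibitem{Schwarz} M.~Schwarz, \emph{On the action spectrum for closed symplectically aspherical manifolds}, Pacific J. Math. 193 (2000).
\bibitem{Viterbo} C.~Viterbo, \emph{Functors and computations in Floer homology with applications, I}, Geom. Funct. Anal. 9 (1999).
\bibitem{ZhouRing} Z.~Zhou, \emph{On the cohomology ring of symplectic fillings}, arXiv:1902.06360.
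\bibitem{ZhouADC} Z.~Zhou, \emph{Symplectic fillings of asymptotically dynamically convex manifolds I}, J. Topol. 14 (2021); arXiv:1907.09510.
\bibitem{ZhouInt} Z.~Zhou, \emph{On the intersection form of fillings}, arXiv:2208.07018.
\bibitem{ZhouRFH} Z.~Zhou, \emph{Symplectic $\mathbb{CP}^n$ recognition and filling rigidity via Rabinowitz Floer homology}, arXiv:2611.23833.
\end{thebibliography}

\end{document}
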